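# Simultaneous vitrification of all degrees of freedom in molecular mode-coupling theory at arbitrary cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the molecular mode-coupling equations for the nonergodicity parameters $F^m_{ll'}(q)$ of a liquid of linear molecules, without diagonal approximations. For one diatomic liquid and cutoffs $l_{co}=2,4$, a single transition temperature for all degrees of freedom was found numerically. We prove this property for every finite cutoff, under explicit conditions on the static structure factors. For analytic input with a regular core, every glass has a frozen center-of-mass density. Apart from one degenerate case, the whole matrix $\mathbf F(q)$ is positive definite for all $q$ as soon as two static couplings are present: one between $l=0$ and some $l>0$, and one between an even and an odd $l$. Neither coupling can be omitted. We also prove that all diagonal elements jump at the transition, and that the stability map is irreducible if the direct correlation matrix is nonsingular.

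## I. Introduction

The mode-coupling theory of simple liquids [1] describes the ideal glass transition as a bifurcation of the nonergodicity parameters (NEP). Its extension to linear molecules (MMCT) [2] works with tensorial densities labelled by spherical harmonics up to a cutoff $l_{co}$. This raises the question whether translations and rotations freeze together.

They need not do so. For head–tail symmetric molecules the components with odd $l$ can remain ergodic in the glass [3–5]. For an asymmetric diatomic molecule, a diagonal approximation gave separate temperatures for translations and rotations [6]. Winkler, Latz, Schilling and Theis [7] then solved the full equations for this liquid with $l_{co}=2$ and $4$. They found a single temperature $T_c$ and argued that this is generic for broken head–tail symmetry. The same assertion is made in Ref. [8], but we know of no published proof.

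Later mathematical work concerns the general structure of the equations on a finite wave-number grid. Franosch and Voigtmann [9] proved the maximum theorem for matrix correlators and applied Perron–Frobenius theory, which needs irreducibility as an input. Lang, Schilling and Franosch [10] treated several relaxation channels, as required for molecules, and Jung, Voigtmann and Franosch [11] derived the scaling equations for that case. These results do not determine which components of the NEP are nonzero.

Showing that all modes are connected by nonzero vertices does not settle the question. A density mode can relax through any combination of translational and rotational currents. It stays ergodic if a single such combination lies in the kernel of the memory matrix. One therefore has to control the rank of a matrix that depends on the unknown solution.

We do this for every finite cutoff. The proof uses the fact that the kernel of the memory matrix depends rationally on the wave number, while the structure factors do not.

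The paper is organized as follows. Section II gives the equations and the assumptions. Section III treats the NEP (III A), the critical temperature (III B) and the critical amplitudes (III C). Section IV contains the conclusions, and an appendix proves three lemmas on the wave-number dependence.

## II. Molecular mode-coupling theory

### A. Nonergodicity parameter

We write the equations of Refs. [2,7] without indices. Put $L=l_{co}$. The functions $e_{lm}=\sqrt{4\pi}\,i^lY_{lm}$ are orthonormal for the measure $d\Omega/4\pi$. Let $V_l$ be the space of harmonics of degree $l$, let $V=V_0\oplus\dots\oplus V_L$, and let $P$ be the projector on $V$. *Block $m$* is the span of the $e_{lm}$ with fixed $m$. Wave numbers vary continuously in $(0,Q)$, with $Q$ finite and arbitrary.

In the $q$-frame the static structure factor $S(q)>0$ and the NEP $F(q)$ are operators on $V$ with real symmetric blocks $S^m$, $F^m$. We consider measurable $F$ with $0\le F\le S$. The direct correlation matrix, with the density absorbed, is $c=1-S^{-1}$.

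For a general wave vector $\mathbf k$, operators and vectors are rotated by an $R$ with $R\hat{\mathbf z}=\hat{\mathbf k}$. For $y$ in a block we write $y_{\mathbf k}=Ry$, which is unique up to a phase. Complex conjugation acts on $e_{lm}$ like a rotation by $\pi$ about the $y$ axis. Hence, for $y$ with real coefficients and up to a phase,

$$\overline{y_{\mathbf k}}=y_{-\mathbf k}.\tag{1}$$

As in Ref. [7] we use longitudinal currents. A current $u$ has components $u^T_{lm}$ with $0\le l\le L$ and $u^R_{lm}$ with $1\le l\le L$. With $\mathbf q=q\hat{\mathbf z}$ and $\nabla$ the gradient on the sphere, define the currents

$$J_{\mathbf k}(h,f)^T_{lm}=k_z\langle e_{lm},hf\rangle,\qquad J_{\mathbf k}(h,f)^R_{lm}=\frac{\langle\nabla e_{lm},h\nabla f\rangle}{\sqrt{l(l+1)}},\tag{2}$$

$$(D_qf)^T_{lm}=qf_{lm},\qquad (D_qf)^R_{lm}=\sqrt{l(l+1)}\,f_{lm}.\tag{3}$$

For $\mathbf k+\mathbf p=\mathbf q$ the product rule gives

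$$J_{\mathbf k}(h,f)+J_{\mathbf p}(f,h)=D_qP(hf).\tag{4}$$

For $h\in V_l$ and $f\in V_s$, integration by parts gives

$$\langle\nabla e_{j\mu},h\nabla f\rangle=\tfrac12\,[\,j(j+1)+s(s+1)-l(l+1)\,]\,\langle e_{j\mu},hf\rangle.\tag{5}$$

The products $hf$ have a nonzero component in $V_j$ exactly if $|l-s|\le j\le l+s$ and $l+s+j$ is even.

The vertex and the memory matrix are

$$B(\phi\otimes\psi)=J_{\mathbf k}\big(\psi,c(\mathbf k)\phi\big)+J_{\mathbf p}\big(\phi,c(\mathbf p)\psi\big),\tag{6}$$

$$\mathcal F(q)=\frac1{2\rho}\int\frac{d^3k}{(2\pi)^3}\,B\,[F(\mathbf k)\otimes F(\mathbf p)]\,B^\dagger,\qquad \mathbf p=\mathbf q-\mathbf k,\tag{7}$$

where $\rho$ is the number density. Inserting the Clebsch–Gordan series and Eq. (5) yields the vertices of Ref. [7]. The integral runs over the azimuth of $\mathbf k$ and over

$$\Delta_q=\{(k,p)\in(0,Q)^2:\ |k-p|<q<k+p\}.$$

The azimuthal integration makes $\mathcal F$ diagonal in $m$. A current $u$ lies in $\ker\mathcal F(q)$ exactly if, for almost every $\mathbf k$, it is orthogonal to $B(\phi\otimes\psi)$ for all $\phi\in\operatorname{ran}F(\mathbf k)$ and $\psi\in\operatorname{ran}F(\mathbf p)$.

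The effective kernel is $N=(D_q^\dagger\mathcal F^{-1}D_q)^{-1}$. Equivalently,

$$\langle g,N(q)g\rangle=\min\{\langle u,\mathcal F(q)u\rangle:\ D_q^\dagger u=g\}.\tag{8}$$

This is the usual variational formula for a Schur complement [12]. It extends $N$ to singular $\mathcal F$ as the limit of $\mathcal F+\eta$ for $\eta\downarrow0$. A *solution* satisfies, for all $q$,

$$F=G[F]:=S-(S^{-1}+N)^{-1}=SN(1+SN)^{-1}S.\tag{9}$$

By Eq. (8), $\ker N=D_q^\dagger\ker\mathcal F$. Therefore

$$\operatorname{ran}G[F](q)=S(q)\,\mathcal K_q,\qquad \mathcal K_q:=\{y\in V:\ D_qy\in\mathcal R_q\},\qquad \mathcal R_q:=\operatorname{ran}\mathcal F(q).\tag{10}$$

The map $G$ preserves order and, by Eq. (8), is continuous along decreasing sequences. The iteration started at $S$ therefore decreases to a *maximal solution*, which dominates every $F$ with $F\le G[F]$. As usual [9,10], we take this solution as the physical NEP.

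### B. Critical amplitudes

If $\mathcal F>0$, the linearization of Eq. (9) is the stability map

$$\mathcal CH=(S-F)\,U^\dagger\,\delta\mathcal F[H]\,U\,(S-F),\qquad U=\mathcal F^{-1}D_qN.\tag{11}$$

Here $\delta\mathcal F[H]$ is Eq. (7) with $F\otimes F$ replaced by $F\otimes H+H\otimes F$. The critical amplitude $H^m_{ll'}(q)$ of the $\beta$ relaxation is a positive semidefinite eigenvector of $\mathcal C$ with eigenvalue 1 at $T_c$ [7,9,11].

### C. Static input

We use three conditions.

**(A)** Each element of $S^m(k)-1$ is real analytic for $k>0$. There it equals $\int e^{ikz}\gamma(z)\,dz$ for an integrable function $\gamma$ that is smooth near $z=0$. Moreover $S^0_{00}\not\equiv1$.

**(B)** Let $\sigma_l=S^0_{l0}-\delta_{l0}$, and let $t$ be the largest $l\le L$ with $\sigma_l\not\equiv0$. Then $t\ge1$, and $\sigma_t(k)$ is not a constant multiple of $k\,\sigma_{t-1}(k)$.

**(C)** Some $S^m_{ll'}$ with $l+l'$ odd does not vanish identically.

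In (A), $\gamma(z)$ is the integral of a projected total pair correlation function over a plane at height $z$. It is smooth near $0$ whenever the pair correlation function is integrable and smooth near zero separation. Indeed, a smooth compactly supported part contributes a smooth function. The remainder is a finite sum of terms $h_n(r)P_n(z/r)$ supported in $r>r_0$. For $|z|<r_0$ these contribute the polynomials $2\pi\int_{r_0}^\infty r\,h_n(r)P_n(z/r)\,dr$. Thus hard cores are allowed. Analyticity holds, for instance, if correlations decay exponentially.

Conditions (B) and (C) can be verified from the values of $S$ at a few wave numbers. The couplings may be arbitrarily small.

## III. Results

### A. The nonergodicity parameters

**Theorem 1.** *Let $L$ be finite, assume (A), and let $F\not\equiv0$ be any solution of Eq. (9). Then for every $q\in(0,Q)$:*

1. *$F^0_{00}(q)>0$.*
2. *If (B) holds, the submatrix of each $F^m(q)$ with even $l,l'$ is positive definite.*
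3. *If (B) and (C) hold, $\mathcal F(q)$ and all $F^m(q)$ are positive definite.*

We begin with a lemma that holds for any $F$, solution or not. Let $y(k)$ be a vector in one block whose components are real polynomials in $k$. We call $y$ *frozen on $E$* if $E\subset(0,Q)$ has positive measure and $S(k)y(k)\in\operatorname{ran}F(k)$ for $k\in E$. For a solution this means $y(k)\in\mathcal K_k$.

**Lemma 1.** *Assume (A). Let $y,y'$ be frozen on $E,E'$, and put $\chi=(S-1)y$, $\chi'=(S-1)y'$. Suppose $(E\times E')\cap\Delta_q$ has positive measure. Then for all nonzero $\mathbf k,\mathbf p$ with $\mathbf k+\mathbf p=\mathbf q$, also beyond the cutoff $Q$,*

$$J_{\mathbf p}(y_{\mathbf k},\chi'_{\mathbf p})\in\mathcal R_q,\qquad P(\chi_{\mathbf k}\chi'_{\mathbf p})\in\mathcal K_q.\tag{12}$$

*Proof.* We have $Sy=y+\chi$ and $cSy=\chi$. By Eq. (4),

$$B(Sy\otimes Sy')=J_{\mathbf p}(y_{\mathbf k},\chi'_{\mathbf p})+J_{\mathbf k}(y'_{\mathbf p},\chi_{\mathbf k})+D_qP(\chi_{\mathbf k}\chi'_{\mathbf p}).$$

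Take the scalar product with a current $u\in\ker\mathcal F(q)$ from one block, and divide by the factor $\kappa^\epsilon$ of Lemma A1. This gives three functions $\Phi_1,\Phi_2,\Phi_3$ that are analytic on the quadrant $k,p>0$. Their sum vanishes on a set of positive measure, hence identically.

For fixed $p$, the function $\Phi_1$ is rational in $k$. The sum $\Phi_2+\Phi_3$ is a combination of elements of $S(k)-1$ with rational coefficients. Lemma A2 gives $\Phi_1\equiv0$. Exchanging $k$ and $p$ gives $\Phi_2\equiv0$, and so $\Phi_3\equiv0$. Other azimuths only introduce phases, and collinear vectors follow by continuity. ∎

*Proof of Theorem 1.*

**Step 1. A frozen vector with $\chi\not\equiv0$ exists.** By Lemma A3, frozen polynomial vectors span $\mathcal K_k$ for almost every $k$. If all of them had $\chi\equiv0$, then $cF=0$ almost everywhere. Equations (6) and (7) would give $\mathcal F=0$, and so $F\equiv0$.

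**Step 2. The constant function belongs to every $\mathcal K_q$.** Let $y$ be frozen on $E$ with $\chi\not\equiv0$. Let $k_0$ be a density point of $E$, and take $q<\min(2k_0,Q)$. Then Lemma 1 applies with $y'=y$.

Consider all relations $\sum_l\alpha_l(k)\chi_l(k)\equiv0$ with real rational $\alpha_l$. Since $\chi\not\equiv0$, they form a proper subspace over the field of rational functions. So there is a real polynomial vector $w\ne0$, in the block of $\chi$, that satisfies all of them. Since $\chi$ is real, $w$ also satisfies every such relation with complex coefficients.

Let $g$ lie in one block and be orthogonal to $\mathcal K_q$. By Eq. (12) and Lemma A1, $\langle g,\chi_{\mathbf k}\chi_{\mathbf p}\rangle=0$ is an identity

$$\sum_{ll'}\alpha_{ll'}(k,p)\,\chi_l(k)\chi_{l'}(p)\equiv0$$

with rational $\alpha_{ll'}$. At fixed $p$ we may replace $\chi(k)$ by $w(k)$. Then at fixed $k$ we may replace $\chi(p)$ by $w(p)$. Thus $P(w_{\mathbf k}w_{\mathbf q-\mathbf k})\in\mathcal K_q$ for all $\mathbf k\neq0,\mathbf q$.

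Now let $k\to\infty$ in a fixed direction $R\hat{\mathbf z}$, so that $p/k\to1$ and $\hat{\mathbf p}\to-\hat{\mathbf k}$. Let $w_\infty\ne0$ be the leading coefficient of $w$. Dividing by the leading power of $k$ and using Eq. (1), we obtain

$$P\,|Rw_\infty|^2\in\mathcal K_q\quad\text{for every rotation }R.$$

The average over $R$ is the constant $\|w_\infty\|^2>0$. Hence $e_{00}=1\in\mathcal K_q$.

So $e_{00}$ is frozen on an interval $(0,q_1)$, and $(S-1)e_{00}\not\equiv0$ by (A). Repeating the argument with $y=e_{00}$ enlarges the interval to $(0,\min(2q_1,Q))$. After finitely many repetitions it is $(0,Q)$.

Thus $Se_{00}\in\operatorname{ran}F(q)$ for all $q$. Since $\langle e_{00},Se_{00}\rangle>0$, the vector $e_{00}$ is not in $\ker F(q)$. This proves part 1.

**Step 3. A rule for freezing further degrees.** Call $j$ *full* if, for every $q$, the space $\mathcal R_q$ contains all currents of degree $j$ in both channels. Then $V_j\subset\mathcal K_q$, so all $e_{j\mu}$ are frozen on $(0,Q)$. By Step 2, $j=0$ is full.

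Let $l$ and $l'$ be full, and put $\chi=(S-1)e_{l'm}=\sum_j\chi_je_{jm}$. The rotated $e_{l\mu}$ span $V_l$, so Lemma 1 gives $J_{\mathbf p}(h,\chi_{\mathbf p})\in\mathcal R_q$ for all $h\in V_l$ and all $\mathbf p\neq0$.

Fix $h\in V_l$ and $u\in\ker\mathcal F(q)$. Write $\langle u,J_{\mathbf p}(h,f)\rangle=p_z\,a(f)+b(f)$, where the linear functionals $a$ and $b$ come from the channels $T$ and $R$. With $\cos\theta=\hat{\mathbf z}\cdot R\hat{\mathbf z}$ and the rotation matrices $\mathcal D^j_{\mu m}$, we get

$$\sum_{j,\mu}\chi_j(p)\,\big[\,p\cos\theta\;a(e_{j\mu})+b(e_{j\mu})\,\big]\,\mathcal D^j_{\mu m}(R)=0\tag{13}$$

for all $R$ and all $p>0$. The functions $\mathcal D^j_{\mu m}$ are linearly independent. The product $\cos\theta\,\mathcal D^j_{\mu m}$ equals $x_j\mathcal D^{j+1}_{\mu m}$ plus terms of lower degree, with $x_j=x_j(\mu,m)>0$.

Suppose $\chi_s\not\equiv0$ and no term with $j>s$ contributes to Eq. (13). The coefficients of degree $s+1$, and then those of degree $s$, give

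$$a|_{V_s}=0,\qquad \chi_s(p)\,b(e_{s\mu})+x_{s-1}\,p\,\chi_{s-1}(p)\,a(e_{s-1,\mu})=0.\tag{14}$$

The last term is absent if $|\mu|=s$ or $|m|=s$.

Suppose that also $b|_{V_s}=0$, for all $h$, $u$ and $q$, and that $s\ge1$. Then $\mathcal R_q$ contains the $T$ part and the $R$ part of $J(h,f)$ separately, for all $h\in V_l$ and $f\in V_s$. Each of these two families spans a rotation-invariant space. Such a space contains all currents of degree $j$ in its channel as soon as it has a nonzero component of that degree. The bracket in Eq. (5) is positive for $j\geq1$ and $l\le\max(j,s)$. Hence

$$j\le L\text{ is full if}\quad |l-s|\le j\le l+s,\quad l+s+j\text{ is even},\quad l\le\max(j,s).\tag{15}$$

**Step 4. Condition (B).** Take $l'=0$, so that $\chi_j=\sigma_j$, and $s=t$. By (B), Eq. (14) forces $b|_{V_t}=0$. So rule (15) holds with $s=t$ for every full $l$.

From $l=0$ we obtain $j=t$, and from $l=t$ all even $j\le\min(2t,L)$.

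- If $t$ is even, the remaining even $j$ follow inductively from $l=j-2$.
- If $t$ is odd, $l=t-1$ gives all odd $j\le\min(2t-1,L)$. The remaining $j$ follow from $l=j-1$, so all degrees are full.

In both cases all even degrees are full. If an even $g$ lies in $\ker F(q)$, it is orthogonal to $Sg\in\operatorname{ran}F(q)$, so $g=0$. This proves part 2.

**Step 5. Condition (C).** Only even $t$ remains to be treated. Now $\ker\mathcal F(q)$ consists of currents of odd degree. For even $l$, the functionals $a$ and $b$ therefore vanish on all even degrees.

By (C) there are an even $l'$ and an $m$ such that $\chi=(S-1)e_{l'm}$ has an odd component. Let $s$ be the largest odd index with $\chi_s\not\equiv0$. Equation (14) applies, and $a(e_{s-1,\mu})=0$ because $s-1$ is even. Hence $b|_{V_s}=0$, and rule (15) holds with this $s$ for all even $l$.

The choice $l=s-1$ gives all odd $j\le\min(2s-1,L)$, and $l=j-1$ gives the larger odd $j$. All degrees are full, so $\mathcal F(q)>0$. By Eq. (10), $F(q)>0$. ∎

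**Both couplings are needed.** If $t=0$, put $V'=V_0$. If (B) holds but (C) fails, let $V'$ be the even part of $V$. In either case $S$ commutes with the projector $P'$ on $V'$. By Eqs. (5), (6) and (10), $G$ preserves the property $\operatorname{ran}F\subset V'$.

This sector contains a glass at strong coupling. Take a compact interval $I\subset(0,Q)$, and let $F_0=\frac12SP'$ on $I$ and $F_0=0$ elsewhere. All basis vectors of $V'$ are frozen on $I$. For $q\in I$, the matrix $\mathcal F(q)$ built from $F_0$ is positive definite on the currents whose degrees occur in $V'$. For $t=0$ this is Eq. (12). In the even case it follows from the argument for rule (15), with $s=t$ and $l=|j-t|$.

By continuity the positivity is uniform on $I$. So $G[F_0]\ge F_0$ once the prefactor $1/\rho$ is large enough at fixed $S$. The iteration started at $SP'$ then converges to a solution $F\ge F_0$ with range in $V'$.

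In particular, broken head–tail symmetry alone does not exclude partially frozen solutions. An input with $S^m_{12}\not\equiv0$ and $t=0$ admits them.

**The cutoff must be finite.** Consider hard spheres with an analytic structure factor $S_s$. Displace the reference point from the center by a distance $d>0$ smaller than the radius (see Ref. [13] on the choice of reference point). Then

$$S^m_{ll'}-\delta_{ll'}=\delta_{m0}\,(S_s-1)\sqrt{(2l+1)(2l'+1)}\;j_l(kd)\,j_{l'}(kd).$$

Conditions (A)–(C) hold for every $L\ge1$. So at each finite cutoff every glass has all rotations frozen.

Without a cutoff, put $\xi_{\mathbf k}=e^{id\,\mathbf k\cdot\mathbf n}$, where $\mathbf n$ is the molecular axis. This is an eigenvector of $c(\mathbf k)$, and $\xi_{\mathbf k}\xi_{\mathbf p}=\xi_{\mathbf q}$. The $m=0$ part of $B(\xi_{\mathbf k}\otimes\xi_{\mathbf p})$ is $D_q\xi_{\mathbf q}/q$ times the simple-liquid vertex. The parts with $m\neq0$ are purely rotational, so they do not contribute to $N$. Every simple-liquid solution $F_s$ therefore gives the rank-one solution $F_s(k)\,|\xi_{\mathbf k}\rangle\langle\xi_{\mathbf k}|$. It describes spheres that rotate freely about their frozen centers.

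### B. The critical temperature

Let $T$ vary in a compact interval. Assume that $\rho(T)>0$ is continuous. Assume also that $S(\mathbf k;T)$ is continuous and positive definite for $|\mathbf k|\le Q$, and Lipschitz in $\mathbf k$ uniformly in $T$. Let $F_T$ be the maximal solution and $f_T=S^{-1/2}F_TS^{-1/2}$.

**Theorem 2.** *If $F_T\not\equiv0$, then $\sup_q\|f_T(q)\|\ge\frac12$. The set of temperatures with $F_T\not\equiv0$ is closed. Consequently, let $T_c$ be a boundary point of the liquid region at which (A)–(C) hold. Then all $F^m_{ll}(q)$ jump at $T_c$ from zero to strictly positive values.*

The constant $\frac12$ is the critical NEP of the one-component quadratic model [1].

*Proof.* Put $n=S^{1/2}NS^{1/2}$, so that $f=n/(1+n)$. Suppose $\sup_q\|f\|<\frac12$. Then $n\le1/\tau$ for some $\tau>1$. Replacing $F$ by $\tau F$ multiplies $n$ by $\tau^2$, and

$$\frac{\tau^2n}{1+\tau^2n}-\frac{\tau n}{1+n}=\frac{\tau n\,(\tau-1)(1-\tau n)}{(1+\tau^2n)(1+n)}\ge0.$$

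So $\tau F\le G[\tau F]$. Maximality gives $\tau F\le F$, that is, $F=0$.

Next we bound $N$. In Eq. (8) choose $u^T_{00}=g_{00}/q$ and $u^R_{lm}=g_{lm}/\sqrt{l(l+1)}$, with all other components zero. The vertex $B$ is bounded. Since $c$ is Hermitian and has real blocks,

$$B(\phi\otimes\psi)^T_{00}=\big\langle\bar\psi,\,[\,k_z\,c(\mathbf k)-(k_z-q)\,c(\mathbf k-\mathbf q)\,]\,\phi\big\rangle.$$

This is $O(q)$ by the Lipschitz condition. Hence $\|N(q)\|\le C\int_0^Qk^2\operatorname{tr}F(k)\,dk$, uniformly in $q$ and $T$. In a glass $\sup_q\|n\|\ge1$, so there is a $\delta>0$, independent of $T$, with

$$\int_0^Qk^2\operatorname{tr}F_T(k)\,dk\ge\delta.\tag{16}$$

Let $T_\nu\to T$ with $F_\nu:=F_{T_\nu}\not\equiv0$. Along a subsequence $F_\nu$ converges weak-* in $L^\infty$ to some $F$ with $0\le F\le S$. By Eq. (16), $F\ne0$.

The products $F_\nu(k)\otimes F_\nu(p)$ also converge weak-*, and the kernels in Eq. (7) converge uniformly. So $\mathcal F_\nu(q)\to\mathcal F(q)$ for every $q$. For any $\eta>0$ we eventually have $\mathcal F_\nu(q)\le\mathcal F(q)+\eta$. Monotonicity and the limit $\eta\downarrow0$ give

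$$\limsup_\nu\,\langle g,F_\nu(q)g\rangle\le\langle g,G[F](q)g\rangle.$$

By Fatou's lemma, $F\le G[F]$ almost everywhere. Hence $F_T\ge F$ almost everywhere, and $F_T\not\equiv0$. The last assertion follows from Theorem 1 at $T_c$. ∎

### C. Critical amplitudes

**Theorem 3.** *Assume (A)–(C), $L\ge2$, and $\det(S^m-1)\not\equiv0$ for every $m$. Let $F\not\equiv0$ be a solution. Let $H\ge0$ be bounded, diagonal in $m$, and nonzero on a set of positive measure. Then $(\mathcal CH)(q)$ is positive definite for every $q\in(0,Q)$. In particular $\mathcal C$ is irreducible, and a critical amplitude is positive definite for all $q$ and $m$.*

*Proof.* By Theorem 1, Eq. (11) applies. The maps $U$ and $S-F$ are injective, so it suffices to show $\delta\mathcal F[H](q)>0$. Let $u$ lie in one block and in the kernel of this matrix.

By Fubini's theorem we can fix $p$ with $c(p)$ invertible, and a nonzero $\psi\in\operatorname{ran}H(p)$ in one block, such that $u\perp B(V\otimes\psi_{\mathbf p})$ for almost every $k$ in an interval. Here we used $\operatorname{ran}F(k)=V$. Put $\zeta=c(p)\psi\ne0$. For $y=e_{lm}$ and $\chi=(S-1)y$,

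$$B(Sy\otimes\psi)=J_{\mathbf p}(y_{\mathbf k},\zeta_{\mathbf p})+J_{\mathbf p}(\chi_{\mathbf k},\zeta_{\mathbf p})+J_{\mathbf k}(\psi_{\mathbf p},\chi_{\mathbf k}).$$

As in Lemma 1, $u$ is orthogonal to this sum for all directions of $\mathbf p$, and separately to its first term. The $y_{\mathbf k}$ span $V$, so $u$ is orthogonal to the second term, and hence also to the third. The $\chi_{\mathbf k}$ span $V$ except at isolated $k$. Thus, for all $f\in V$ and all directions of $\mathbf p$,

$$\langle u,J_{\mathbf p}(f,\zeta_{\mathbf p})\rangle=0,\qquad\langle u,J_{\mathbf k}(\psi_{\mathbf p},f)\rangle=0.\tag{17}$$

The first identity has the form (13). Let $s$ be the top degree of $\zeta$. The first part of Eq. (14) shows that $u^T$ is orthogonal to $P(V\cdot V_s)$. These products span $V$, because $V_j$ occurs in $V_{|j-s|}\cdot V_s$. So $u^T=0$.

Let $l$ be a degree that occurs in $\psi$. The second identity now shows that $u^R$ is orthogonal to the $R$ part of $J(h,f)$ for all $h\in V_l$ and $f\in V$. Fix $1\le j\le L$. Choose $f$ of degree $|j-l|$ if $j\ne l$, and of degree 2 if $j=l$. The bracket in Eq. (5) equals $2(j-l)(j+1)$ for $j>l$, $2j(j-l)$ for $j<l$, and $6$ for $j=l$. It is never zero, so $u^R=0$. ∎

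## IV. Conclusions

The single transition temperature found in Ref. [7] for one liquid and two cutoffs holds for every finite cutoff and every input satisfying (A)–(C). At this temperature the NEP matrix jumps from zero to a positive definite value at all wave numbers. Under (A) alone there is no purely orientational glass. For nonsingular $c$ and $L\ge2$, the irreducibility needed in the Perron–Frobenius analysis is a consequence of the equations.

The criterion also identifies what the diagonal approximation of Ref. [6] removes, namely both required couplings. For the diatomic liquid, Ref. [7] reports nonzero $S^0_{02}$ and $S^0_{01}$. For $L=2$, conditions (B) and (C) then reduce to the requirement that $S^0_{02}(q)/[qS^0_{01}(q)]$ is not constant. We have not tested this against the simulation data.

Our results concern continuous wave numbers and longitudinal currents. We do not know whether the degenerate case $\sigma_t\propto k\sigma_{t-1}$ must be excluded. We also make no claim about the convergence of $T_c$ as $L\to\infty$. The example of displaced spheres shows that the rank of a solution can be different without a cutoff.

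## Appendix: Dependence on the wave numbers

Place $\mathbf k$ and $\mathbf p$ in the $xz$ plane, at polar angles $\theta_1$ and $-\theta_2$, and reach their frames by rotations about the $y$ axis. Put $\kappa=k\sin\theta_1=p\sin\theta_2$.

**Lemma A1.** *Let $\phi=(e_{l_1m_1})_{\mathbf k}$ and $\psi=(e_{l_2m_2})_{\mathbf p}$. Each component in block $m$ of $P(\phi\psi)$, $J_{\mathbf k}(\psi,\phi)$ and $J_{\mathbf p}(\phi,\psi)$ equals $\kappa^\epsilon$ times a polynomial in $q^{\pm1},k^{\pm1},p^{\pm1}$. Here $\epsilon\in\{0,1\}$ is the parity of $m-m_1-m_2$.*

*Proof.* Each component is a linear combination of products $d^{l_1}_{\mu_1m_1}(\theta_1)\,d^{l_2}_{\mu_2m_2}(-\theta_2)$ with $\mu_1+\mu_2=m$, possibly multiplied by $k\cos\theta_1$ or $p\cos\theta_2$. The function $d^l_{\mu m}(\theta)$ is a polynomial in $\cos\theta$, multiplied by $\sin\theta$ if $\mu-m$ is odd. Finally, $\cos\theta_1=(q^2+k^2-p^2)/2qk$, similarly for $\cos\theta_2$, and $\kappa^2=k^2(1-\cos^2\theta_1)$. ∎

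**Lemma A2.** *Assume (A), and let $s_i$ be the elements of $S-1$. If $\sum_i\alpha_i(k)s_i(k)=\alpha_0(k)$ on a set of positive measure, with rational $\alpha_i$ and $\alpha_0$, then $\alpha_0\equiv0$.*

*Proof.* Clear the denominators. By analyticity the identity holds for all $k>0$. Multiply it by $\vartheta(k/\lambda)$, where $\vartheta\ge0$ is smooth, nonzero and supported in $(1,2)$, and integrate over $k$.

Write the function $\gamma_i$ of (A) as $\gamma_i'+\gamma_i''$. Here $\gamma_i'$ is smooth with compact support, and $\gamma_i''$ is integrable and vanishes near $0$. The transform of $\gamma_i'$ decays faster than any power of $k$. Integration by parts gives, for every $n$,

$$\Big|\int\vartheta(k/\lambda)\,\alpha_i(k)\,e^{ikz}\,dk\Big|\le C_n\,\lambda^{1+\deg\alpha_i}\,(\lambda|z|)^{-n}\qquad(\lambda\ge1),$$

which controls the contribution of $\gamma_i''$. So the integrated left side decays faster than any power of $\lambda$. If $\alpha_0\not\equiv0$, the right side grows like $\lambda^{1+\deg\alpha_0}$, a contradiction. ∎

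**Lemma A3.** *Let $F$ be a solution. For almost every $q$, the space $\mathcal K_q$ is spanned by values $y(q)$ of frozen polynomial vectors.*

*Proof.* Fix a block $m$. Let $Z$ be the support of the image of Lebesgue measure under $k\mapsto(k,F(k))$, and let $Z_0$ be a countable dense subset of $Z$.

The integrand of $\langle u,\mathcal F(q)u\rangle$ is a continuous nonnegative function of the pair $\big((k,F(k)),(p,F(p))\big)$, and $\Delta_q$ is open. So the integral vanishes exactly if the integrand vanishes at all pairs $\big((k,F'),(p,F'')\big)\in Z_0^2$ with $(k,p)\in\Delta_q$. Consequently block $m$ of $\mathcal R_q$ is spanned by the block-$m$ parts of $B(F'e_{l_1m_1}\otimes F''e_{l_2m_2})$ for these pairs.

By Lemma A1, each such vector is a nonzero scalar times a rational function of $q$. We obtain a countable list $r_1,r_2,\dots$ of rational vector functions such that, for every $q$, finitely many of the values $r_i(q)$ span block $m$ of $\mathcal R_q$.

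For a fixed finite index set $I$, the equation $D_qy=\sum_{i\in I}a_ir_i(q)$ is a linear system for $(y,a)$ over the field of rational functions. Choose a polynomial basis of its solutions. Its values span the solutions at all but finitely many $q$. Taking all $I$ gives a countable family of polynomial vectors $y$. For all but countably many $q$, the values $y(q)$ that lie in $\mathcal K_q$ span its block $m$.

The space $\mathcal K_q=S^{-1}\operatorname{ran}F(q)$ is invariant under complex conjugation of the coefficients. We may therefore replace each $y$ by its real and imaginary parts. Finally we discard those $y$ for which $\{q:y(q)\in\mathcal K_q\}$ has measure zero. This affects only a null set of $q$, and the remaining vectors are frozen. ∎
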